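\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sq}{\subseteq}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Symmetry of differential operators by matrix transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
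Quinlan-Gallego proved that, for four classes of local or graded Gorenstein algebras $R$ over a field $k$, the ring of differential operators $D_{R|k}$ is isomorphic to its opposite. We give a short proof by linear algebra, in which the isomorphism is the adjoint for a symmetric bilinear form. The isomorphism we obtain is always an involution, and for local algebras essentially of finite type we need neither normality nor characteristic zero.
\end{abstract}

\section{Introduction} \label{scn-intro}

Let $R$ be a commutative algebra over a field $k$, and let $D_{R|k}$ be its ring of differential operators in the sense of Grothendieck \cite[\S16]{EGA}. When $R$ is a polynomial ring in characteristic zero, integration by parts gives an anti-automorphism of $D_{R|k}$ with $x_i \mapsto x_i$ and $\partial_i \mapsto -\partial_i$, and this lets one pass between left and right modules. Singular algebras need not have such a symmetry, because $D_{R|k}$ can be noetherian on one side only \cite[\S7]{SS88}.

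Gorenstein algebras behave better. For a Gorenstein domain of finite type over a perfect field, Yekutieli identified $D_{R|k}^{op}$ with $\omega_R \otimes D_{R|k} \otimes \omega_R^{-1}$ \cite[Cor.~4.9]{Yek98}, using residue complexes and Beilinson completion algebras \cite{Yek95}. Quinlan-Gallego then gave a more elementary proof that $D_{R|k} \cong D_{R|k}^{op}$ in four local or graded settings \cite[Thm.~4.4]{QG}; it is the simplest earlier proof that we know. The purpose of this note is to give a simpler one, which yields the following stronger statement.

\begin{theorem*}[\ref{thm-main}]
Let $R$ be a Gorenstein algebra over a field $k$, of one of the following kinds:
\begin{enumerate}[(1)]
\item $R$ is local and essentially of finite type over $k$;
\item $R$ is local and $F$-finite, and $k$ is perfect of characteristic $p>0$;
\item $R$ is complete local with coefficient field $k$;
\item $R = \bigoplus_{i \geq 0} R_i$ is a finitely generated graded algebra with $R_0 = k$.
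\end{enumerate}
Then $D_{R|k}$ has an involutive anti-automorphism fixing every element of $R$. This map preserves the order filtration, and also the level filtration when $k$ is perfect of positive characteristic.
\end{theorem*}

In \cite{QG}, case (1) is restricted to normal domains in characteristic zero. Involutivity is proved there by separate arguments, for algebras that are reduced and essentially of finite type, or zero-dimensional \cite[Thm.~4.8]{QG}.

The idea is to place $D_{R|k}$ in a larger ring whose symmetry is evident. Suppose that $R$ is free of rank $n$ over a Noether normalization $A$. Then $D_{R|k}$ is a subring of the matrix ring $M_n(D_{A|k})$, which has an involution $X \mapsto X^\dagger$: transpose the matrix and take the formal adjoint of each entry. The Gorenstein property supplies an $A$-linear map $\tau: R \to A$ for which the form $\tau(fg)$ has an invertible Gram matrix $G$. The involution
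$$X \longmapsto G^{-1} X^\dagger G$$
fixes $R$. Since differential operators are defined by their commutators with $R$, it must preserve $D_{R|k}$. This proves (3) and (4), and (1) follows by localizing. In case (2) the powers of Frobenius replace the Noether normalization, and ordinary adjoints of linear maps suffice.

By comparison, the proof in \cite{QG} first makes $\omega_R$ a right $D_{R|k}$-module, with one construction for each case. These use, respectively, the Lie derivative on the smooth locus together with reflexivity, duality for Frobenius, and the complete and graded forms of Matlis duality for the $D$-module $H^{\dim R}_\fm(R)$. The right action is then converted into an anti-homomorphism, whose bijectivity is checked on the associated graded ring. Our proof involves no sheaves, local cohomology or right $D$-modules, and the map is visibly its own inverse. Apart from standard algebra, we quote only that differential operators localize and that they are filtered by level in characteristic $p$. We do not recover the results of \cite[\S3]{QG} on canonical modules of rings that are not Gorenstein.

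Several ingredients are borrowed. The formal adjoint of a matrix of operators on a smooth algebra is classical; see \cite[\S1.2]{HTT}, \cite[\S1.2]{Ber00} and \cite[\S2]{JKLMSV}. Yekutieli describes dual operators by restricting scalars to a coefficient field \cite{Yek95}, which is the closest precedent we know for our use of a smooth subring. The maps $\tau$ come from the classical theory of Frobenius algebras. The commutator argument of Lemma \ref{lemma-restrict} appears in \cite[Lemmas 4.1 and 4.3]{QG}, and our treatment of case (2) recasts the proof of \cite[Thm.~3.4]{QG} in terms of bilinear forms. What we add is the reduction of the other three cases to the single matrix computation of Proposition \ref{prop-matrix}. Densities and differential operators on singular complex varieties are also the subject of a recent lecture of Bernstein \cite{Bern26}, whose methods we have not compared with ours.

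Section \ref{scn-background} collects background on differential operators. Section \ref{scn-forms}, which is pure commutative algebra, constructs the maps $\tau$. Section \ref{scn-symmetry} proves the theorem and works out an example.

\section{Background} \label{scn-background}

\subsection{Differential operators and transpositions} \label{subscn-diffops}

Throughout, $k$ is a field and $A, B, C, R$ are commutative noetherian $k$-algebras. We regard $R$ as the subring of multiplication operators in $\End_k(R)$. The order filtration is defined by
$$D^{-1}_R = 0, \qquad D^m_R = \{\xi \in \End_k(R) : [\xi, f] \in D^{m-1}_R \text{ for all } f \in R\},$$
and we write $D_R = D_{R|k} = \bigcup_m D^m_R$.

Suppose that $k$ is perfect of characteristic $p>0$ and that $R$ is $F$-finite, meaning that the Frobenius map $F: R \to R$ is finite. Then we also have
\begin{equation} \label{eqn-level}
D_R = \bigcup_{e} D^{(e)}_R, \qquad \text{where } D^{(e)}_R = \End_{R^{p^e}}(R)
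\end{equation}
\cite[\S2.5]{SVdB}. This is the level filtration. Over such a field, all the algebras in the main theorem are $F$-finite.

\begin{definition}
An \emph{involution} of a ring $E$ is an additive map $\xi \mapsto \xi^*$ from $E$ to itself with $(\xi\eta)^* = \eta^* \xi^*$ and $\xi^{**} = \xi$. When $R \sq E \sq \End_k(R)$, a \emph{transposition} on $E$ is an involution that fixes every element of $R$.
\end{definition}

\begin{lemma} \label{lemma-restrict}
Let $E$ be a ring with $D_R \sq E \sq \End_k(R)$. A transposition on $E$ preserves every $D^m_R$, and so restricts to a transposition on $D_R$. In the setting of (\ref{eqn-level}) it also preserves every $D^{(e)}_R$.
\end{lemma}
\begin{proof}
For $\xi \in E$ and $f \in R$ we have $[\xi^*, f] = -[\xi, f]^*$. The first claim follows by induction on $m$, and the second by taking $f \in R^{p^e}$.
\end{proof}

\begin{lemma} \label{lemma-localize}
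Let $B$ be essentially of finite type over $k$ and let $B' = W^{-1}B$ be a localization. If $D_B$ has a transposition then so does $D_{B'}$.
\end{lemma}
\begin{proof}
Differential operators extend uniquely from $B$ to $B'$, and the resulting ring map $\iota: D_B \to D_{B'}$ induces an isomorphism $B' \otimes_B D_B \cong D_{B'}$ \cite[16.4.14, \S16.8]{EGA}. In other words, $D_{B'}$ is the left ring of fractions of $D_B$ at $W$. Hence every ring map out of $D_B$ that inverts $W$ factors uniquely through $\iota$ \cite[\S10A]{Lam}. Apply this to the map $D_B \to D_{B'}^{op}$ given by $\xi \mapsto \iota(\xi^*)$. We get an anti-endomorphism of $D_{B'}$ that fixes $\iota(B)$, and therefore $B'$. Its square fixes $\iota(D_B)$, so it is the identity.
\end{proof}

\subsection{Polynomial and power series rings}

The next lemma is well known (for smooth algebras see \cite[Prop.~2.9]{QG}). We include a proof, valid in every characteristic.

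\begin{lemma} \label{lemma-smooth}
If $A = k[x_1, \dots, x_d]$ or $A = k[[x_1, \dots, x_d]]$, then $D_A$ has a transposition.
\end{lemma}
\begin{proof}
Define operators $\partial^{[\alpha]}$ by the Taylor expansion $a(x+t) = \sum_\alpha \partial^{[\alpha]}(a)\, t^\alpha$. Their generating series $T(t) = \sum_\alpha \partial^{[\alpha]} t^\alpha$ is translation by $t$, so
\begin{equation} \label{eqn-relations}
T(0) = 1, \qquad T(s)\,T(t) = T(s+t), \qquad T(t)\, a(x) = a(x+t)\, T(t) \quad (a \in A).
\end{equation}
The last relation shows inductively that $\partial^{[\alpha]}$ has order at most $|\alpha|$.

We recall why the $\partial^{[\alpha]}$ form a left $A$-basis of $D_A$. By triangularity, exactly one combination $\sum_{|\alpha| \leq m} a_\alpha \partial^{[\alpha]}$ takes prescribed values on the monomials of degree at most $m$. So it suffices to see that any $\eta \in D^m_A$ killing these monomials is zero. By induction on $m$ we have $[\eta, x_i] = 0$ for all $i$. Thus $\eta$ kills all polynomials and preserves each ideal $(x)^j$, and its image lies in $\bigcap_j (x)^j = 0$.

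The coefficients of (\ref{eqn-relations}) suffice to expand in this basis any product of elements of $A$ and operators $\partial^{[\alpha]}$. Together with the relations of $A$, they are therefore defining relations for $D_A$. Now reverse all products in (\ref{eqn-relations}) and replace $T(t)$ by $T(-t)$. The first two relations clearly remain true. The third becomes $a(x)\,T(-t) = T(-t)\, a(x+t)$, which follows from the original on multiplying by $T(-t) = T(t)^{-1}$ on the left and on the right. Hence $a \mapsto a$ and $\partial^{[\alpha]} \mapsto (-1)^{|\alpha|} \partial^{[\alpha]}$ define an anti-endomorphism of $D_A$, and its square fixes the generators.
\end{proof}

\section{Dualizing forms on Gorenstein algebras} \label{scn-forms}

In this section we recall the two standard consequences of the Gorenstein property that the proof needs.

\begin{definition}
A \emph{dualizing form} for a ring map $A \to B$ is an $A$-linear map $\tau: B \to A$ such that the map $B \to \Hom_A(B,A)$ sending $f$ to $[g \mapsto \tau(fg)]$ is bijective.
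\end{definition}

If $B$ has a finite $A$-basis $b_1, \dots, b_n$, this says that the Gram matrix $G = (\tau(b_i b_j))$ is invertible over $A$.

\subsection{Noether normalizations}

\begin{lemma} \label{lemma-form}
Let $A \sq B$ be a module-finite extension with $B$ Gorenstein. Suppose that either
\begin{enumerate}[(a)]
\item $A$ is regular local and every maximal ideal of $B$ has height $\dim A$; or
\item $B = \bigoplus_{i \geq 0} B_i$ is graded with $B_0 = k$, and $A$ is generated by a homogeneous system of parameters.
\end{enumerate}
Then $B$ is free over $A$, and $A \to B$ has a dualizing form.
\end{lemma}
\begin{proof}
Let $\fn$ be the maximal ideal of $A$ in case (a), and its homogeneous maximal ideal in case (b). It is generated by $\dim A$ elements, which form a system of parameters of $B_\fm$ for every maximal ideal $\fm \supseteq \fn B$. As $B$ is Cohen--Macaulay, they form a regular sequence on $B$. So $B$ is free over $A$ by the Auslander--Buchsbaum formula, and $\bar B = B/\fn B$ is a finite product of artinian Gorenstein local rings.

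Each factor has a simple socle, and every nonzero ideal of $\bar B$ contains one of these socles. Choose an $A/\fn$-linear map $\bar\tau: \bar B \to A/\fn$ that is nonzero on each of them. Its kernel contains no nonzero ideal, so the form $\bar\tau(fg)$ is nondegenerate. Lift $\bar\tau$ to an $A$-linear map $\tau: B \to A$. Then $\det G \notin \fn$, which settles (a). In case (b) the ring $\bar B$ is local with homogeneous socle, so we may take $\bar\tau$, $\tau$ and the basis to be homogeneous. Then $\det G$ is homogeneous and lies outside $\fn$, so it is a nonzero constant.
\end{proof}

\subsection{Powers of Frobenius}

\begin{lemma} \label{lemma-frobenius}
Let $R$ be an $F$-finite Gorenstein local ring of characteristic $p>0$. There is a map $\tau: R \to R$ whose $e$-th iterate $\tau^e$ is a dualizing form for $F^e: R \to R$, for every $e \geq 1$.
\end{lemma}
\begin{proof}
If $A \to B$ is a finite local map of Gorenstein local rings of the same dimension, then $\Hom_A(B,A) \cong B$ as $B$-modules \cite[Thm.~3.3.7]{BH}, and any generator is a dualizing form. So $F$ has a dualizing form $\tau$. It remains to note that dualizing forms compose. If $\sigma$ is one for $A \to B$ and $\rho$ is one for $B \to C$, then the bijection
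$$C \cong \Hom_B(C,B) \cong \Hom_B(C, \Hom_A(B,A)) \cong \Hom_A(C,A)$$
sends $f$ to $[g \mapsto \sigma\rho(fg)]$.
\end{proof}

\section{Symmetry for Gorenstein algebras} \label{scn-symmetry}

\subsection{Existence of transpositions}

The main step is the following proposition.

\begin{proposition} \label{prop-matrix}
Let $A \to B$ be a map of $k$-algebras that has a dualizing form and makes $B$ a free $A$-module of finite rank. If $D_A$ has a transposition then so does $D_B$.
\end{proposition}
\begin{proof}
Choose a basis to identify $B$ with the module $A^n$ of column vectors, and $\End_k(B)$ with $M_n(\End_k(A))$. If an operator $\xi$ has entries $\xi_{ij}$ and $a \in A$, then $[\xi, a]$ has entries $[\xi_{ij}, a]$. By induction on $m$, the entries of any $\xi \in D^m_B$ lie in $D^m_A$. Thus
$$D_B \sq E := M_n(D_A) \sq \End_k(B).$$

The transposition on $D_A$ gives an involution of $E$, namely $(X^\dagger)_{ij} = (X_{ji})^*$. On $M_n(A)$ it is the usual transpose. The Gram matrix $G \in M_n(A)$ of a dualizing form $\tau$ is invertible and satisfies $G^\dagger = G$, so
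$$X^* := G^{-1} X^\dagger G$$
is again an involution of $E$. Let $M \in M_n(A)$ be the matrix of multiplication by an element $f \in B$. The identity $\tau((fg)h) = \tau(g(fh))$ for $g, h \in B$ says that $M^\dagger G = GM$, that is, $M^* = M$. So $X \mapsto X^*$ is a transposition on $E$, and it restricts to $D_B$ by Lemma \ref{lemma-restrict}.
\end{proof}

\begin{theorem} \label{thm-main}
Let $R$ be a Gorenstein algebra over a field $k$, of one of the following kinds:
\begin{enumerate}[(1)]
\item $R$ is local and essentially of finite type over $k$;
\item $R$ is local and $F$-finite, and $k$ is perfect of characteristic $p>0$;
\item $R$ is complete local with coefficient field $k$;
\item $R = \bigoplus_{i \geq 0} R_i$ is a finitely generated graded algebra with $R_0 = k$.
\end{enumerate}
Then $D_{R|k}$ has an involutive anti-automorphism fixing every element of $R$. This map preserves the order filtration, and also the level filtration when $k$ is perfect of positive characteristic.
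\end{theorem}
\begin{proof}
It suffices to find a transposition on $D_R$, since Lemma \ref{lemma-restrict} takes care of the filtrations.

\smallskip
\emph{Cases (3) and (4).} Choose a system of parameters $x_1, \dots, x_d$, homogeneous in case (4). Then $R$ is finite over the power series ring $A = k[[x_1, \dots, x_d]]$ in case (3), and over the polynomial ring $A = k[x_1, \dots, x_d]$ in case (4) \cite[Thms.~A.22 and 1.5.17]{BH}. By Lemmas \ref{lemma-smooth} and \ref{lemma-form}, Proposition \ref{prop-matrix} applies to $A \sq R$.

\smallskip
\emph{Case (1).} Write $R = C_\fp$ with $C$ of finite type over $k$. The Gorenstein locus of such an algebra is open \cite{GM78}. After inverting an element outside $\fp$, we may thus assume that $C$ is Gorenstein and that each of its minimal primes $\fa$ lies in $\fp$. Since $R$ is Cohen--Macaulay, $\dim R/\fa R = \dim R$. So $\dim C/\fa = \dim R + \dim C/\fp$ for all $\fa$, and $C$ is equidimensional.

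Take a Noether normalization $S = k[x_1, \dots, x_d] \sq C$, and put $\fq = \fp \cap S$, $A = S_\fq$ and $B = A \otimes_S C$. The maximal ideals of $B$ correspond to the primes $\fP$ of $C$ lying over $\fq$, and these satisfy
$$\hgt \fP = d - \dim C/\fP = d - \dim S/\fq = \dim A.$$
So Lemma \ref{lemma-form}(a) applies to $A \sq B$. In the chain
$$S \longrightarrow A \longrightarrow B \longrightarrow R$$
the outer maps are localizations. The ring $D_S$ has a transposition by Lemma \ref{lemma-smooth}. Hence so do $D_A$ (Lemma \ref{lemma-localize}), $D_B$ (Proposition \ref{prop-matrix}) and $D_R$ (Lemma \ref{lemma-localize} again).

\smallskip
\emph{Case (2).} Take $\tau$ as in Lemma \ref{lemma-frobenius}. Regard $R$ as a module over itself through $F^e$, so that its ring of linear endomorphisms is $D^{(e)}_R$. The symmetric bilinear form $\tau^e(fg)$ identifies this module with its dual. Every $\xi \in D^{(e)}_R$ therefore has a unique adjoint $\xi^* \in D^{(e)}_R$, characterized by
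\begin{equation} \label{eqn-adjoint}
\tau^e\big(\xi^*(f)\, g\big) = \tau^e\big(f\, \xi(g)\big) \qquad \text{for all } f, g \in R.
\end{equation}
Taking adjoints is additive, reverses products and fixes multiplication operators, and $\xi^{**} = \xi$ because the form is symmetric. So it is a transposition on $D^{(e)}_R$. Applying $\tau$ to (\ref{eqn-adjoint}) shows that $\xi^*$ is also the adjoint of $\xi$ at level $e+1$. By (\ref{eqn-level}), these transpositions together define one on $D_R$.
\end{proof}

\subsection{An example}

The proof of Proposition \ref{prop-matrix} gives a formula that can be evaluated by hand.

\begin{example}
Let $R = k[t^2, t^3]$, where $k$ has characteristic zero. Put $x = t^2$, $A = k[x]$ and $\partial = d/dx$. In the basis $1, t^3$, the form $\tau(a + b t^3) = b$ has Gram matrix $\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$, so the transposition is
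$$\begin{pmatrix} P & Q \\ U & V \end{pmatrix}^* = \begin{pmatrix} V^* & Q^* \\ U^* & P^* \end{pmatrix}.$$
The operators $\theta = t\partial_t$ and $L = \partial_t^2 - 2t^{-1}\partial_t$ of $D_R$ have matrices
$$\theta = \diag(2x\partial,\ 2x\partial + 3), \qquad L = \diag(4x\partial^2 - 2\partial,\ 4x\partial^2 + 10\partial).$$
From $(x\partial)^* = -x\partial - 1$ and $(x\partial^2)^* = x\partial^2 + 2\partial$ we get $\theta^* = 1 - \theta$ and $L^* = L$. These values agree with the antipode computed by Kr\"ahmer and Mahaman \cite[Thm.~1.2]{KM}.
\end{example}

\end{document}
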